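\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thee}{Theorem}[section]
\newtheorem{coor}[thee]{Corollary}
\newtheorem{leem}[thee]{Lemma}
\newtheorem{prro}[thee]{Proposition}
\theoremstyle{definition}
\newtheorem{exxe}[thee]{Example}
\newtheorem{reem}[thee]{Remark}

\newcommand{\co}{\boldsymbol{c}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\calF}{\mathcal F}
\newcommand{\calU}{\mathcal U}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\Na}{Na}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\KN}{KN}
\DeclareMathOperator{\Max}{Max}

\begin{document}

\title[Intersections of Nagata rings]{INTERSECTIONS OF NAGATA RINGS, THEIR LOCALIZATIONS AND RELATED SEMISTAR OPERATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2003, Fontana and Loper described the maximal ideals, the localizations and the associated valuation overrings of the semistar Nagata rings and Kronecker function rings of a domain $D$ with quotient field $K$. We determine all the rings $R$ between $D[X]$ and $K(X)$ which have this structure. The localizations of $R$ at its maximal ideals are Nagata rings if and only if $R(Y)$ is symmetric in $X$ and $Y$. For each such $R$, we extend the theorem of Fontana and Loper on valuation overrings to all local overrings, and we deduce that $R$ is determined by its semistar operation. We also describe the maximal ideals of an arbitrary intersection of Nagata rings, and we answer a question of Guerrieri and Loper.
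\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an integral domain with quotient field $K$. Two classical constructions attach to $D$ a ring of rational functions. One is the Kronecker function ring. The other is the Nagata ring
$$D(X):=\{f/g \mid f,g\in D[X],\ \co(g)=D\},$$
where $\co(g)$ is the content of $g$ (cf. \cite[Sections 32 and 33]{G}). Building on work of Kang \cite{Kang} and of Okabe and Matsuda \cite{OM}, Fontana and Loper \cite{FL2} studied the versions $\Na(D,\star)$ and $\Kr(D,\star)$ of these rings which belong to a semistar operation $\star$ of $D$.

Let $R$ be either of the two rings, and set
$$E^{\star_R}:=ER\cap K$$
for each nonzero $D$--submodule $E$ of $K$. Thus $\star_R$ is the stable operation $\tilde\star$ in the Nagata case and the e.a.b. operation $\star_a$ in the Kronecker case. The structure theorems \cite[Proposition 3.1, Theorems 3.8, 3.9 and 4.3]{FL2}, together with \cite[Theorem 3.5]{FL1}, give the following picture.
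\begin{enumerate}
\item[(A)] $R$ is the intersection of a family of rings $A(X)$, with $A$ a local overring of $D$, and each maximal ideal of $R$ is the center of one of them.
\item[(B)] For each $M\in\Max(R)$, we have $R_M=L_M(X)$ for some local overring $L_M$ of $D$.
\item[(C)] A valuation overring of $D$ is a $\star_R$--valuation overring if and only if it contains some $L_M$.
\end{enumerate}
After Theorem 3.8 of \cite{FL2}, the authors suggest that the two rings are instances of one construction, involving a wider class of overrings.

Two later papers take up this suggestion. In \cite{FL3}, Fontana and Loper consider the fractions $f/g$ such that $\co(g)$ is a $\star$--e.a.b. ideal and $\co(f)\subseteq\co(g)^\star$. They compare these with intersections of Nagata rings over two classes of local overrings, the $\star$--monolocalities and the strong $\star$--monolocalities. The resulting ring $\KN(D,\star)$ lies between $\Na(D,\star)$ and $\Kr(D,\star)$ and satisfies (B), the rings $L_M$ being the minimal $\star$--monolocalities (cf. also \cite[Section 7]{FL4}).

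Guerrieri and Loper \cite{GL} intersect the Nagata rings of overrings which are maximal with respect to excluding an element. In several special settings they prove that (B) holds and that the integral closure is a Kronecker function ring. They also ask whether $A\mapsto A(X)$ commutes with all intersections of overrings of $D$ exactly when the integral closure $\overline D$ is a Pr\"ufer domain \cite[Section 4]{GL}. Their positive results on this question include the case where $\overline D$ is a semilocal Pr\"ufer domain with large enough residue fields.

These papers give sufficient conditions for (B). Here we give necessary and sufficient ones. Call a ring $R$ with $D[X]\subseteq R\subseteq K(X)$ \emph{locally Nagata} if it satisfies (B). Our main results, Theorems \ref{tm:main} and \ref{tm:over}, state that
$$R \text{ is locally Nagata}\iff R(Y)\text{ is invariant under the exchange of $X$ and $Y$},$$
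and that, for such a ring $R$ and for \emph{every} local overring $B$ of $D$,
$$B\text{ is a $\star_R$--overring}\iff R\subseteq B(X)\iff B\text{ contains some }L_M.$$
For $R=\Na(D,\star)$ and $B$ a valuation ring, the second statement gives \cite[Theorem 3.9]{FL2}.

Section 2 contains notation and two lemmas on contents. In Section 3 we describe the maximal ideals of an arbitrary intersection of Nagata rings; in particular, (A) holds for every quasi-compact family.

In Section 4 we characterize the locally Nagata rings. Besides the symmetry criterion, we show that for an intersection of Nagata rings the property depends only on the integral closure. It follows that such an intersection is locally Nagata whenever it is Noetherian, or completely integrally closed, or has Pr\"ufer integral closure.

In Section 5 we prove the theorem on local overrings. As a consequence, $R\mapsto\star_R$ is an order embedding of the set of locally Nagata rings in the set of semistar operations of finite type.

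In the last section we construct, over a regular local ring, a locally Nagata ring which cannot be obtained from the e.a.b. fractions of \cite{FL3}. We then answer the question of Guerrieri and Loper affirmatively. The same theorem shows that (B) fails for some intersection of Nagata rings whenever $\overline D$ is not a Pr\"ufer domain.

Our general references are \cite{G} and \cite{Ka}. No finiteness hypothesis is imposed on $D$.

\section{Background and preliminary results}

Local rings are not assumed to be Noetherian. The maximal ideal and the residue field of a local ring $A$ are denoted by $\m_A$ and $\kappa(A)$. The integral closure of a domain $A$ in its quotient field is denoted by $\overline A$. A polynomial of $A[X]$ is \emph{primitive} if its coefficients generate $A$. We use the following standard facts freely (cf. \cite[Section 33]{G}).
\begin{itemize}
\item The maximal ideals of $A(X)$ are the ideals $\m A(X)$ with $\m\in\Max(A)$, and the corresponding localizations are the rings $A_\m(X)$. Hence $A(X)=\bigcap_\m A_\m(X)$.
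\item If $A$ is local, then $A(X)$ has residue field $\kappa(A)(X)$. If $B$ dominates $A$, then $B(X)$ dominates $A(X)$.
\item If $V$ is a valuation ring, then $V(X)$ is the ring of the Gauss extension of its valuation.
\end{itemize}

A \emph{function ring} of $D$ is a ring $R$ with $D[X]\subseteq R\subseteq K(X)$. It is an \emph{intersection of Nagata rings} if $R=\bigcap\{A(X)\mid A\in\calF\}$ for some nonempty family $\calF$ of overrings of $D$. By the first fact above, the members of $\calF$ may be taken to be local. A fraction $f/g\in K(X)$ is \emph{reduced} if $f$ and $g$ are coprime in $K[X]$.

We denote by $\sigma$ the $K$--automorphism of $K(X,Y)$ which exchanges $X$ and $Y$. For a local overring $A$, the ring $A(X)(Y)$ is the localization of $A[X,Y]$ at $\m_A[X,Y]$, so it is $\sigma$--invariant.

For semistar operations we follow \cite[Section 2]{FL2}. In particular, $\boldsymbol f(D)$ is the set of nonzero finitely generated $D$--submodules of $K$. An overring $B$ of $D$ is a \emph{$\star$--overring} if $F^\star\subseteq FB$ for all $F\in\boldsymbol f(D)$ \cite[Definition 4.1]{FL3}. A $\star$--valuation overring is a $\star$--overring which is a valuation ring. If $\star$ is of finite type and $B$ is a $\star$--overring, then $E^\star=E$ for every nonzero $B$--submodule $E$ of $K$.

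The first lemma is well known (cf. \cite{G} and \cite{GH}).

\begin{leem}\label{lm:1}
Let $A$ be a domain with quotient field $Q$.
\begin{enumerate}
\item For each $A$--submodule $E$ of $Q$, we have $EA(X)\cap Q[X]=E[X]$.
\item The integral closure of $A(X)$ is $\overline A(X)$. Each primitive polynomial of $\overline A[X]$ divides, in $\overline A[X]$, a primitive polynomial of $A[X]$.
\end{enumerate}
\end{leem}

\begin{proof}
(1) Let $u\in EA(X)\cap Q[X]$. Then $gu\in E[X]$ for some primitive $g\in A[X]$. By the Dedekind--Mertens lemma, $\co(u)=\co(gu)\subseteq E$. The other inclusion is clear.

(2) The integral closure $T$ of $A(X)$ is the localization of $\overline A[X]$ at the primitive polynomials of $A[X]$. A maximal ideal of $T$ comes from a prime $H$ of $\overline A[X]$ lying over $\m[X]$, for some $\m\in\Max(A)$. The prime $(H\cap\overline A)[X]\subseteq H$ also lies over $\m[X]$, so it equals $H$ by incomparability. Thus the primitive polynomials of $\overline A[X]$ are units of $T$, and both statements follow.
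\end{proof}

We say that a nonzero $g\in Q[X]$ is \emph{$A$--admissible} if it divides, in $Q[X]$, a primitive polynomial of $A[X]$. The reduced denominator of an element of $A(X)$ is $A$--admissible.

\begin{leem}\label{lm:2}
Let $A$ be a domain with quotient field $Q$, and let $0\ne g\in Q[X]$.
\begin{enumerate}
\item $g$ is $A$--admissible if and only if $\co(g)\subseteq g\overline A(X)$.
\item If $\overline A$ is a Pr\"ufer domain, then $g$ is $A$--admissible.
\item Suppose that $A$ is local and $g$ is not $A$--admissible. Then there are a valuation overring $V$ dominating $A$ and coefficients $a,b$ of $g$ such that $\co(g)V=aV$ and the residue of $b/a$ is transcendental over $\kappa(A)$.
\end{enumerate}
\end{leem}

\begin{proof}
(1) Suppose that $gh\in A[X]$ is primitive. Gauss's lemma gives $\co(g)\co(h)V=V$ for each valuation overring $V$, so $\co(g)\co(h)\subseteq\overline A$. Hence $a/g=ah/(gh)\in\overline A(X)$ for each coefficient $a$ of $g$.

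Conversely, let $a\ne0$ be a coefficient of $g$. By Lemma \ref{lm:1} (2), we can write $a/g=u/w$ with $u\in\overline A[X]$ and $w\in A[X]$ primitive. Then $g$ divides $w$.

(2) Choose $h\in Q[X]$ such that $\co(h)\overline A$ is the inverse of $\co(g)\overline A$. Then $gh$ is a primitive polynomial of $\overline A[X]$, and Lemma \ref{lm:1} (2) applies.

(3) By (1), some element of $g^{-1}\co(g)$ is not integral over the local domain $A(X)$. So it lies outside some valuation ring $W$ of $Q(X)$ dominating $A(X)$. Set $V:=W\cap Q$, and choose a coefficient $a$ of $g$ with $\co(g)V=aV$. Then $g/a\in W$. It is not a unit of $W$, since otherwise $g^{-1}\co(g)\subseteq W$.

Therefore the residue of $X$ in $\kappa(W)$ is a root of the nonzero reduction of the polynomial $g/a\in V[X]$. But this residue is transcendental over $\kappa(A)$, because $W$ dominates $A(X)$. So some coefficient of the reduction is transcendental over $\kappa(A)$.
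\end{proof}

Part (2) is one half of a familiar characterization of quasi-Pr\"ufer domains (cf. \cite[Section 6.5]{FHP}).

\section{Intersections of Nagata rings}

In this section $\calF$ is an arbitrary nonempty family of local overrings of $D$, and
$$R:=\bigcap\{A(X)\mid A\in\calF\},\qquad P_A:=\m_AA(X)\cap R.$$
For $J\subseteq R$, set $Z(J):=\{A\in\calF\mid J\subseteq P_A\}$. Each ultrafilter $\calU$ on $\calF$ defines a prime ideal
$$P_{\calU}:=\{\varphi\in R\mid Z(\varphi)\in\calU\},$$
the \emph{ultrafilter limit} of the ideals $P_A$. We give $\calF$ the Zariski topology, whose basic open sets are the sets $\{A\in\calF\mid F\subseteq A\}$ with $F\subseteq K$ finite.

The next proof combines Kronecker's device of spreading coefficients over powers of $X$ with the ultrafilter argument of \cite{CLT} and \cite[Theorem 3.9]{FL2}.

\begin{thee}\label{tm:max}
With the notation above:
\begin{enumerate}
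\item Each finitely generated ideal $J$ of $R$ contains an element $\psi$ with $Z(\psi)=Z(J)$. In particular, $J=R$ if and only if $Z(J)=\emptyset$.
\item The maximal ideals of $R$ are the maximal members of the set of all the ideals $P_{\calU}$.
\item If $\calF$ is quasi-compact, they are the maximal members of $\{P_A\mid A\in\calF\}$.
\end{enumerate}
\end{thee}

\begin{proof}
(1) Let $J=(\varphi_0,\dots,\varphi_r)$, where $\varphi_i=f_i/g_i$ and all $f_i,g_i\in K[X]$ have degree at most $d$. Set
$$\psi:=\sum_{i=0}^r X^{(2d+1)i}\varphi_i\in J.$$
Fix $A\in\calF$ and a valuation overring $V$ dominating $A$. Rescale each pair $f_i,g_i$ so that $g_i$ is a primitive polynomial of $V[X]$. Then $f_i\in V(X)\cap K[X]=V[X]$.

Hence the residue of $\varphi_i$ in $\kappa(V)(X)$ is either zero or has order between $-d$ and $d$ at $X=0$. So the nonzero residues of the terms of $\psi$ have distinct orders, and they cannot cancel. Thus $\psi\in P_A$ if and only if $J\subseteq P_A$. If $Z(J)=\emptyset$, then $\psi$ is a unit in every $A(X)$, and so in $R$.

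(2) Let $M\in\Max(R)$. By (1), the sets $Z(J)$, with $J\subseteq M$ finitely generated, are nonempty. They are closed under finite intersections, so they all belong to some ultrafilter $\calU$. Then $M\subseteq P_{\calU}$, and equality holds.

(3) Suppose that $M\in\Max(R)$ lies in no $P_A$. For each $A$, choose $\varphi_A\in M\setminus P_A$. Write $\varphi_A^{-1}=f/g$, where $f,g\in A[X]$ and some coefficient of $g$ equals $1$. Then $\varphi_A\notin P_B$ for every $B$ in the open neighborhood of $A$ defined by the coefficients of $f$ and $g$. By quasi-compactness, finitely many $\varphi_A$ generate an ideal $J\subseteq M$ with $Z(J)=\emptyset$. This contradicts (1).
\end{proof}

Part (3) extends \cite[Theorem 3.8]{FL2} from localizations of $D$ to arbitrary local overrings. The next result will show how far $R$ can be from satisfying (B). It is an instance of the Fatou property of rational power series (cf. \cite{Ch}); we include a proof.

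\begin{prro}\label{pr:almost}
If $f/g\in R$ is reduced, then each element of $g^{-1}\co(g)$ is almost integral over $R$.
\end{prro}

\begin{proof}
We may assume that $d:=\deg g\ge1$. Let $\varphi:=f/g$, and let $T$ be a new indeterminate. If $h\in A[X]$ is primitive, then $h(X+T)$ is a unit of $A(X)[[T]]$. Hence
$$\varphi(X+T)=\sum_{n\ge0}\varphi_nT^n\in R[[T]].$$
As a rational function of $T$ over $K(X)$, this series has reduced denominator
$$G(T):=g(X+T)/g(X)=1+G_1T+\dots+G_dT^d,\qquad G_d\ne0.$$

Let $s$ be the shift operator on sequences. For $n_0$ large, the minimal polynomial of $s$ on $w:=(\varphi_n)_{n\ge n_0}$ is $T^d+G_1T^{d-1}+\dots+G_d$. So the shifts of $w$ span a $d$--dimensional space over $K(X)$, on which this is the characteristic polynomial of $s$. Identify this space with $K(X)^d$ by taking the first $d$ terms of each sequence.

Let $H$ be the ideal of $R$ generated by the elements $\det(w_1,\dots,w_d)$, where the $w_i$ are shifts of $w$. Then $H\neq0$. Comparing coefficients of $T$ in
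$$\det(w_1-Tsw_1,\dots,w_d-Tsw_d)=G(T)\det(w_1,\dots,w_d),$$
we get $G_jH\subseteq H$ for all $j$. The ring $(H:H)$ consists of elements almost integral over $R$. It contains $X$ and all the $G_j$, hence also the coefficients of $G(Y-X)=g(Y)/g(X)$ as a polynomial in $Y$.
\end{proof}

\section{Locally Nagata rings}

Let $R$ be a function ring of $D$. For $M\in\Max(R)$, set $L_M:=R_M\cap K$. This is a local overring of $D$, dominated by $R_M$. By Lemma \ref{lm:1} (1), $R$ is locally Nagata if and only if $R_M=L_M(X)$ for all $M$.

We first obtain the symmetry of $R(Y)$ from a condition on denominators.

\begin{leem}\label{lm:sym}
Let $R$ be an intersection of Nagata rings. Suppose that, for each reduced $f/g\in R$, the polynomial $g(Y)\in K(X)[Y]$ is $R$--admissible. Then $\sigma(R(Y))=R(Y)$.
\end{leem}

\begin{proof}
Write $R=\bigcap\{A(X)\mid A\in\calF\}$ with every $A$ local. Let $\varphi=f/g\in R$ be reduced. Choose a primitive $G\in R[Y]$ which is divisible by $g(Y)$ in $K(X)[Y]$. For each $A\in\calF$ we have $\varphi(Y)\in A(Y)\subseteq A(X)(Y)$. So Lemma \ref{lm:1} (1), applied to the domain $A(X)$, gives
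$$G\,\varphi(Y)\in A(X)(Y)\cap K(X)[Y]=A(X)[Y].$$
Hence $G\,\varphi(Y)\in R[Y]$, and $\sigma(\varphi)=\varphi(Y)\in R(Y)$. Since also $\sigma(Y)=X\in R$, we obtain $\sigma(R[Y])\subseteq R(Y)$.

Now let $G$ be any primitive polynomial of $R[Y]$. Write $\sigma(G)=F/H$ with $F,H\in R[Y]$ and $H$ primitive. For each $A$, both $G$ and $H$ are units of the $\sigma$--invariant ring $A(X)(Y)$, and so $F$ is a unit of it too. Thus the coefficients of $F$ do not all lie in $P_A$. By Theorem \ref{tm:max} (1), $F$ is primitive over $R$. So $\sigma(G)$ is a unit of $R(Y)$.

Therefore $\sigma(R(Y))\subseteq R(Y)$, and equality holds because $\sigma$ is an involution.
\end{proof}

The next lemma is a descent argument. Roughly, we specialize $X$ to a constant. Since the residue field may be finite, the constant is taken in a finite free extension.

\begin{leem}\label{lm:desc}
Let $B$ be a local function ring of $D$ with $\sigma(B(Y))=B(Y)$, and set $L:=B\cap K$. Then $B=L(X)$.
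\end{leem}

\begin{proof}
Let $g\in L[X]$ be primitive. Then $g(Y)$ is a unit of $B(Y)$, and hence so is $g(X)$. Thus $1/g\in B(Y)\cap K(X)=B$. This proves that $L(X)\subseteq B$.

Conversely, let $\varphi=f/g\in B$, with $f,g\in K[X]$. Since $\varphi(Y)\in B(Y)$, we have an identity
\begin{equation}\label{eq:1}
f(Y)\,G(Y)=g(Y)\,F(Y),
\end{equation}
where $F,G\in B[Y]$ and some coefficient of $G$ equals $1$. Let $\psi_1,\dots,\psi_r\in B$ be the coefficients of $F$ and $G$, and let $\psi_j=a_j/b_j$ be reduced. Since $\psi_j(Y)\in B(Y)$, we also have
\begin{equation}\label{eq:2}
a_j(Y)\,G_j(Y)=b_j(Y)\,F_j(Y),
\end{equation}
where $F_j,G_j\in B[Y]$ and $G_j$ is primitive. In particular, $b_j(Y)$ divides $G_j(Y)$ in $K(X)[Y]$.

The monic polynomials $p_1:=T$ and $p_{i+1}:=1+p_1\cdots p_i$ are pairwise comaximal in $\mathbb Z[T]$. So one of them, say $p$, is coprime in $\kappa(B)[T]$ to the reductions of all the $G_j(T)$. Let $\theta$ be the class of $T$ in $K(X)[T]/(p)$. The rings $L[\theta]$, $K[\theta]$ and $B[\theta]$ are free over $L$, $K$ and $B$, on the same basis $1,\theta,\dots,\theta^{\deg p-1}$. Hence $K[\theta]\cap B[\theta]=L[\theta]$.

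By Nakayama's lemma, each $G_j(\theta)$ is a unit of $B[\theta]$. It follows that $b_j$ is coprime to $p$. Let $O$ be the localization of $K[X]$ at the polynomials coprime to $p(X)$, and let $\varepsilon:O\to K[\theta]$ be the $K$--algebra map sending $X$ to $\theta$. Then $\psi_j\in O$, and \eqref{eq:2} gives
$$\varepsilon(\psi_j)=a_j(\theta)b_j(\theta)^{-1}=F_j(\theta)G_j(\theta)^{-1}\in K[\theta]\cap B[\theta]=L[\theta].$$

Let $\varepsilon_0:O\to K$ be $\varepsilon$ followed by the coordinate at the basis element $1$. This map is $K$--linear, fixes $1$, and sends each $\psi_j$ into $L$. Apply it to the coefficients of \eqref{eq:1}. We get $f(Y)G^{\circ}(Y)=g(Y)F^{\circ}(Y)$, where $F^{\circ},G^{\circ}\in L[Y]$ and some coefficient of $G^{\circ}$ equals $1$. Hence $\varphi\in L(X)$.
\end{proof}

\begin{thee}\label{tm:main}
Let $R$ be a ring with $D[X]\subseteq R\subseteq K(X)$. The following conditions are equivalent:
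\begin{enumerate}
\item[(i)] $R$ is locally Nagata;
\item[(ii)] $\sigma(R(Y))=R(Y)$;
\item[(iii)] $R$ is an intersection of Nagata rings, and $\co(g)\subseteq g\overline R$ for each reduced $f/g\in R$;
\item[(iv)] $R$ is an intersection of Nagata rings, and $\overline R$ is an intersection of Nagata rings of integrally closed overrings of $D$.
\end{enumerate}
\end{thee}

\begin{proof}
(i) $\Rightarrow$ (iv). We have $R=\bigcap_M L_M(X)$. By Lemma \ref{lm:1} (2),
$$\overline R=\bigcap_M\overline{R_M}=\bigcap_M\overline{L_M}(X).$$

(iv) $\Rightarrow$ (iii). Let $\overline R=\bigcap A(X)$ with each $A$ integrally closed, and let $f/g\in R$ be reduced. Then $g$ is $A$--admissible for every $A$. By Lemma \ref{lm:2} (1), $g^{-1}\co(g)\subseteq A(X)$ for every $A$.

(iii) $\Rightarrow$ (ii). Let $f/g\in R$ be reduced. The polynomial $g(Y)/g(X)$ belongs to $\overline R[Y]$. It is primitive, since it takes the value $1$ at $Y=X$. By Lemma \ref{lm:1} (2), $g(Y)$ is $R$--admissible. So Lemma \ref{lm:sym} applies.

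(ii) $\Rightarrow$ (i). The involution $\sigma$ permutes the maximal ideals of $R(Y)$. So, for each $M\in\Max(R)$, there is $M'\in\Max(R)$ such that $\sigma$ exchanges $R_M(Y)$ and $R_{M'}(Y)$. By Lemma \ref{lm:desc}, it is enough to show that $M'=M$.

\smallskip
\noindent{\bf Claim.} {\sl If $W$ is a valuation ring of $K(X)$ dominating $R_M$, and $V:=W\cap K$, then $V(X)$ dominates $R_{M'}$.}
\smallskip

Indeed, $W(Y)$ dominates $R_M(Y)$. Hence $\sigma(W(Y))$ dominates $R_{M'}(Y)$, which in turn dominates $R_{M'}$. Moreover,
$$\sigma(W(Y))\cap K(X)=\sigma(W(Y)\cap K(Y))=\sigma(V(Y))=V(X).$$
This proves the Claim.

Choose such a ring $W$. We can apply the Claim a second time, with $M'$ and $V(X)$ in place of $M$ and $W$. Since $V(X)\cap K=V$, it shows that $V(X)$ also dominates $R_M$. So $M$ and $M'$ both equal the center of $V(X)$ in $R$.
\end{proof}

Condition (ii) plays for locally Nagata rings the role that Halter-Koch's axioms \cite{HK} play for Kronecker function rings. Condition (iv) is reminiscent of Chevalley's theorem that affineness descends along finite surjective morphisms.

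\begin{coor}\label{cor:suff}
An intersection of Nagata rings $R=\bigcap\{A(X)\mid A\in\calF\}$ is locally Nagata in each of the following cases:
\begin{enumerate}
\item[(a)] every $A\in\calF$ is integrally closed;
\item[(b)] $\overline R$ is a Pr\"ufer domain;
\item[(c)] $\overline R$ is the complete integral closure of $R$ (for instance, $R$ is Noetherian or completely integrally closed).
\end{enumerate}
\end{coor}

\begin{proof}
In case (a) we have $R=\overline R$, so (iv) holds. In case (b), condition (ii) follows from Lemma \ref{lm:2} (2) and Lemma \ref{lm:sym}. In case (c), condition (iii) follows from Proposition \ref{pr:almost}.
\end{proof}

Case (a) is close to the results of \cite{FL3}, since the reduced denominators then have a content which becomes invertible in every $A$. Example \ref{ex:pinch} shows that locally Nagata rings need not have denominators of this kind.

\section{The semistar operation $\star_R$}

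For each function ring $R$, the rule $E^{\star_R}=ER\cap K$ defines a semistar operation of finite type on $D$. Suppose that $R$ is locally Nagata. Then $ER=\bigcap_M EL_M(X)$, so Lemma \ref{lm:1} (1) gives
\begin{equation}\label{eq:3}
E^{\star_R}=\bigcap\{EL_M\mid M\in\Max(R)\},\qquad ER\cap K[X]=E^{\star_R}[X].
\end{equation}

The main point of the next proof is that the powers of a certain ideal need a bounded number of generators over $R$. The use of such bounds goes back to Eakin and Sathaye \cite{ES}. Here the bound has to be transferred to $B$ through the operation $\star_R$ alone.

\begin{thee}\label{tm:over}
Let $R$ be a locally Nagata ring, and let $B$ be a local overring of $D$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $B$ is a $\star_R$--overring of $D$;
\item[(ii)] $R\subseteq B(X)$;
\item[(iii)] $L_M\subseteq B$ for some $M\in\Max(R)$.
\end{enumerate}
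\end{thee}

\begin{proof}
(ii) $\Rightarrow$ (iii). Let $M$ be a maximal ideal containing the center of $B(X)$ in $R$. Then $R_M\subseteq B(X)$, and so $L_M\subseteq B(X)\cap K=B$.

(iii) $\Rightarrow$ (i). This follows from \eqref{eq:3}.

(i) $\Rightarrow$ (ii). Let $C:=BR$, a subring of $K(X)$. For every nonzero $B$--submodule $E$ of $K$ we have
\begin{equation}\label{eq:4}
EC\cap K=ER\cap K=E^{\star_R}=E.
\end{equation}
Let $\varphi=f/g\in R$ be reduced.

\smallskip
\noindent{\bf Claim.} {\sl The polynomial $g$ is $B$--admissible.}
\smallskip

Set $F:=\co(g)\in\boldsymbol f(D)$ and $U:=g^{-1}FR$. The finitely generated $R$--module $U$ contains $1$, because $X\in R$. It is contained in $\overline R$, by Theorem \ref{tm:main}. So the chain $U\subseteq U^2\subseteq\cdots$ stabilizes at the finite $R$--algebra $R[U]$. Let $R[U]$ be generated by $\mu$ elements as an $R$--module, and fix $n\ge\mu$ with $U^n=R[U]$. Then $F^nR=g^nR[U]$. Hence \emph{the $C$--module $F^nC$ is generated by $\mu$ elements}.

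Suppose that the Claim fails. By Lemma \ref{lm:2} (3), there are a valuation overring $V$ dominating $B$ and elements $a,b\in F$ such that $FV=aV$ and the residue $t$ of $b/a$ is transcendental over $\kappa(B)$. Let $\pi:V\to\kappa(V)$ be the residue map. Choose a $\kappa(B)$--linear map $\lambda:\kappa(V)\to\kappa(B)$ with $\lambda(t^n)=1$, and with $\lambda(t^i)=0$ for all $i\ge0$, $i\ne n$. Let $E$ be the kernel of the $B$--linear map
$$F^{2n}B\longrightarrow\kappa(B),\qquad y\longmapsto\lambda(\pi(y/a^{2n})).$$
Then $E$ contains $a^{2n-i}b^i$ for $0\le i\le 2n$, $i\ne n$. Moreover,
$$a^nb^n\notin E,\qquad F^{2n}B=E+a^nb^nB.$$

By \eqref{eq:4}, $a^nb^n\notin EC$. So $F^{2n}C/EC$ is a nonzero cyclic $C$--module, generated by the class of $a^nb^n$. Passing to a simple quotient, we obtain a field $\Omega=C/N$, with $N\in\Max(C)$, and a $C$--linear map $\Lambda:F^{2n}C\to\Omega$ such that $\Lambda(E)=0$ and $\Lambda(a^nb^n)\ne0$.

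The pairing $(y,y')\mapsto\Lambda(yy')$ on $F^nC$ induces an $\Omega$--bilinear form on $F^nC\otimes_C\Omega$. This space has dimension at most $\mu$. On the other hand, the matrix of the form on the $n+1$ elements $a^{n-i}b^i$, for $0\le i\le n$, has entries
$$\Lambda(a^{2n-i-j}b^{i+j}).$$
Such an entry is nonzero exactly when $i+j=n$, so the matrix has rank $n+1$. Thus $n+1\le\mu$, contrary to the choice of $n$. This proves the Claim.

Now let $h\in B[X]$ be a primitive polynomial divisible by $g$ in $K[X]$. By \eqref{eq:3},
$$h\varphi\in BR\cap K[X]=B^{\star_R}[X]=B[X].$$
Hence $\varphi\in B(X)$.
\end{proof}

\begin{coor}\label{cor:star}
Let $R$ and $R'$ be locally Nagata rings, and set $\star:=\star_R$.
\begin{enumerate}
\item The map $M\mapsto L_M$ is a bijection from $\Max(R)$ onto the set of minimal local $\star$--overrings of $D$.
\item $R\subseteq R'$ if and only if $\star_R\le\star_{R'}$. In particular, $R$ is determined by $\star_R$.
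\item $\Na(D,\star)\subseteq R\subseteq\Kr(D,\star)$.
\item Each quasi--$\star$--maximal ideal of $D$ has the form $M\cap D$, with $M\in\Max(R)$.
\item If $\overline R$ is a Pr\"ufer domain, then $\overline R=\Kr(D,\star)$.
\end{enumerate}
\end{coor}

\begin{proof}
(1) If $L_M\subseteq L_N$, then $R_M\subseteq R_N$, and so $M=N$. The statement now follows from Theorem \ref{tm:over}.

(2) The ``only if'' part is clear. If $\star_R\le\star_{R'}$, then $R'_N\cap K$ is a local $\star_R$--overring for each $N\in\Max(R')$. By Theorem \ref{tm:over}, $R\subseteq(R'_N\cap K)(X)=R'_N$ for all $N$.

(3) If $g\in D[X]$ and $\co(g)^\star=D^\star$, then $g$ is primitive over every $L_M$, by \eqref{eq:3}. So $g$ is a unit of $R$, which gives the first inclusion. By \cite[Theorem 3.5]{FL1}, $\Kr(D,\star)$ is the intersection of the rings $V(X)$, where $V$ ranges over the $\star$--valuation overrings. So the second inclusion follows from Theorem \ref{tm:over}.

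(4) Let $Q$ be quasi--$\star$--maximal. Then $QR\cap D=Q$, so $QR$ lies in some $M\in\Max(R)$. The ideal $M\cap D$ is a proper quasi--$\star$--ideal containing $Q$, so it equals $Q$.

(5) Each $\overline{L_M}(X)$ is a Pr\"ufer domain, hence so is $\overline{L_M}$ \cite[Theorem 33.4]{G}. Thus $\overline{L_M}(X)$ is the intersection of the rings $V(X)$ with $V$ a valuation overring of $L_M$. Now intersect over $M$ and use Theorem \ref{tm:over}.
\end{proof}

\begin{reem}
{\bf (a)} Let $\star$ be nontrivial and $R=\Na(D,\star)$. Then $\star_R=\tilde\star$, and the rings $L_M$ are the localizations of $D$ at the quasi--$\star_f$--maximal ideals \cite[Propositions 3.1 and 3.4]{FL2}. So Theorem \ref{tm:over} contains \cite[Theorem 3.9]{FL2}. For $R=\Kr(D,\star)$ we have $\star_R=\star_a$, and Corollary \ref{cor:star} (1) and (4) give \cite[Theorem 4.3 (3) and (4)]{FL2}.

{\bf (b)} Let $R$ be any intersection of Nagata rings. If $\overline R$ is a Pr\"ufer domain, then Corollaries \ref{cor:suff} and \ref{cor:star} show that $R$ satisfies (B) and that $\overline R$ is a Kronecker function ring. These are the two properties established for particular intersections in \cite[Section 5]{GL}.
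\end{reem}

\section{The extent of the class of locally Nagata rings}

Consider the following property of a function ring $R$.
\begin{enumerate}
\item[($\dagger$)] Each element of $R$ can be written as $f/g$, with $f,g\in K[X]$ and $\co(f)+\co(g)\subseteq gR$.
\end{enumerate}
For every $\star$, the ring of e.a.b. fractions of \cite{FL3} has this property. Indeed, if $\co(g)$ is $\star$--e.a.b. and $\co(f)\subseteq\co(g)^\star$, then $a/g$ is a fraction of the same kind for each coefficient $a$ of $f$ or $g$. The rings $\Na(D,\star)$ and $\Kr(D,\star)$ have it as well.

Our first example shows that Theorems \ref{tm:main} and \ref{tm:over} reach beyond all these rings. It adapts the classical construction of a non-projective variety by gluing curves of different degrees (for gluing, cf. \cite{Fe}).

\begin{exxe}\label{ex:pinch}
{\sl A locally Nagata ring, over a regular local ring $D$, which does not satisfy $(\dagger)$.}

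Let $k$ be an algebraically closed field, and let $D$ be the localization of $k[x_0,\dots,x_3]$ at $(x_0,\dots,x_3)$. Let $\mathcal B$ be the blow-up of $\m_D$. Its closed points $p$ are those of the exceptional divisor $\mathbb P^3$, and their local rings $\calO_p$ form a quasi-compact family of integrally closed overrings of $D$. The ring
$$S:=\bigcap_p\calO_p(X)$$
is integrally closed, and it is locally Nagata by Corollary \ref{cor:suff} (a). Let $P_p$ be the center of $\calO_p(X)$ in $S$, and set $\ell:=\sum_i x_iX^i$.

If $q\in k[x_0,\dots,x_3]$ is a form of degree $e$, then $q/\ell^e\in S$, and $q/\ell^e\in P_p$ exactly when $q(p)=0$. So the ideals $P_p$ are pairwise incomparable. By Theorem \ref{tm:max} (3), they are the maximal ideals of $S$. If $x_i(p)\ne0$, then $S_{P_p}$ contains all the $x_j/x_i$ and is dominated by $\calO_p(X)$. Hence $S_{P_p}=\calO_p(X)$.

Let $\gamma_1,\gamma_2:\mathbb P^1\to\mathbb P^3$ be embeddings onto a line and a conic which are disjoint. Let $\eta_1,\eta_2$ be the generic points of these curves, and let $k(\tau)$ be the function field of $\mathbb P^1$. Restriction along $\gamma_j$ defines a homomorphism
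$$\rho_j:\calO_{\eta_j}(X)(Y)\longrightarrow k(\tau)(X,Y),$$
which commutes with the exchange of $X$ and $Y$. The kernel $I_j$ of $\rho_j|_S$ lies in $P_p$ exactly when $p\in\gamma_j(\mathbb P^1)$. Hence $I_1+I_2=S$. Localizing at the maximal ideals, we find
$$\rho_1(S)=\rho_2(S)=\Gamma:=\bigcap_{z\in\mathbb P^1(k)}\calO_{\mathbb P^1,z}(X).$$
So $(\rho_1,\rho_2)$ maps $S$ onto $\Gamma\times\Gamma$. Define
$$R:=\{\varphi\in S\mid\rho_1(\varphi)=\rho_2(\varphi)\}.$$
Then $D[X]\subseteq R$ and $\rho_1(R)=\Gamma$. Also $S=R+R\epsilon$ for any $\epsilon\in S$ mapping to $(1,0)$, so $S=\overline R$.

\smallskip
\noindent{\bf Claim 1.} {\sl $R$ is locally Nagata.}
\smallskip

By Lemma \ref{lm:1} (2), each $\Phi\in S(Y)$ can be written as $u/h$, with $u\in S[Y]$ and $h\in R[Y]$ primitive. Since $\rho_1(h)=\rho_2(h)\ne0$, we have $\rho_1(\Phi)=\rho_2(\Phi)$ if and only if $u\in R[Y]$. Therefore
$$R(Y)=\{\Phi\in S(Y)\mid\rho_1(\Phi)=\rho_2(\Phi)\}.$$
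This ring is $\sigma$--invariant, because $S(Y)$ is. So Theorem \ref{tm:main} applies.

\smallskip
\noindent{\bf Claim 2.} {\sl If $f,g\in K[X]$, $g\neq0$ and $\co(f)+\co(g)\subseteq gR$, then $\rho_1(f/g)\in k(X)$.}
\smallskip

Let $a_0,\dots,a_r$ be the coefficients of $f$ and $g$. For each $p$, they generate the principal module $g\calO_p(X)$ over the local ring $\calO_p(X)$. So one of them generates it, and by Lemma \ref{lm:1} (1) the same element generates $(a_0,\dots,a_r)\calO_p$. Thus $[a_0:\dots:a_r]$ defines a morphism on $\mathcal B$. Let $\psi:\mathbb P^3\to\mathbb P^r_k$ be its restriction to the exceptional divisor.

At the generic point of $\mathbb P^1$, the map $\psi\circ\gamma_j$ has homogeneous coordinates $\rho_j(a_i/g)$. Since $a_i/g\in R$, we get $\psi\circ\gamma_1=\psi\circ\gamma_2$. Write $\psi^*\calO(1)=\calO(e)$. Comparing degrees on the line and on the conic gives $e=2e$. So $e=0$ and $\psi$ is constant.

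Now let $a$ be one of the $a_i$ which generates $g\calO_{\eta_1}(X)$. Then all the $\rho_1(a_i/a)$ lie in $k$, and $\rho_1(f/g)=\rho_1(f/a)/\rho_1(g/a)\in k(X)$. This proves Claim 2.

Finally, $1/(X-\tau)$ belongs to $\Gamma=\rho_1(R)$ but not to $k(X)$. So $R$ does not satisfy $(\dagger)$. \hfill$\Box$
\end{exxe}

In the other direction, the condition on $\overline R$ in Theorem \ref{tm:main} (iv) cannot be omitted. The following lemma produces intersections for which it fails.

\begin{leem}\label{lm:bad}
Let $V\ne K$ be a valuation overring of $D$, with residue map $\pi$. Let $k$ be a subfield of $\kappa(V)$ containing $\pi(D)$, and let $x\in V$ be such that $t:=\pi(x)$ is transcendental over $k$. Let $\{k_\alpha\}$ be a family of fields with $k\subsetneq k_\alpha\subseteq k(t)$ and $\bigcap_\alpha k_\alpha(X)=k(X)$. Set $A_\alpha:=\pi^{-1}(k_\alpha)$. Then $R:=\bigcap_\alpha A_\alpha(X)$ is not locally Nagata.
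\end{leem}

\begin{proof}
Fix $0\ne m\in\m_V$. The element $t$ is algebraic over $k_\alpha$, so there is a monic $p\in A_\alpha[X]$ of positive degree with $p(x)\in\m_V\subseteq A_\alpha$. Write $p(X)-p(x)=(X-x)q(X)$, with $q\in V[X]$. Then
$$\frac m{X-x}=\frac{m\,q(X)}{p(X)-p(x)}\in A_\alpha(X).$$
So $m/(X-x)\in R$.

If $R$ were locally Nagata, then $1/(X-x)$ would be integral over $R$, by Theorem \ref{tm:main} (iii). The residue map of $V(X)$ sends $R$ into $\bigcap_\alpha k_\alpha(X)=k(X)$. So $1/(X-t)$ would be algebraic over $k(X)$, which is false.
\end{proof}

\begin{exxe}
{\sl An intersection of two Nagata rings which is not locally Nagata.}

Let $k$ be a field of characteristic zero, and let $V:=k(x)[y]_{(y)}=k(x)+\m_V$. Set
$$D:=k+\m_V,\qquad A_1:=k(x^2)+\m_V,\qquad A_2:=k((x+1)^2)+\m_V.$$
An element of $k(X)(x^2)\cap k(X)((x+1)^2)$ is fixed by $x\mapsto -x$ and by $x\mapsto-x-2$. So it is fixed by $x\mapsto x+2$, and it lies in $k(X)$. In particular, $A_1\cap A_2=D$.

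By Lemma \ref{lm:bad}, $R:=A_1(X)\cap A_2(X)$ is not locally Nagata. By Corollary \ref{cor:suff}, $\overline R$ is not a Pr\"ufer domain. The rings $A_1$ and $A_2$ are maximal excluding pullbacks of the kind studied in \cite[Section 3.1]{GL}, so $R$ is a Kronecker function ring of $D$ in the sense of that paper. \hfill$\Box$
\end{exxe}

We can now say exactly for which domains all intersections of Nagata rings behave well. The equivalence of (i) and (ii) below answers the question in \cite[Section 4]{GL}. The implication (ii) $\Rightarrow$ (i) also follows from \cite[Theorem 33.4]{G}.

\begin{thee}\label{tm:qp}
For an integral domain $D$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\overline D$ is a Pr\"ufer domain;
\item[(ii)] $\bigcap_{A\in\calF}A(X)=\bigl(\bigcap_{A\in\calF}A\bigr)(X)$ for every nonempty family $\calF$ of overrings of $D$;
\item[(iii)] $A_1(X)\cap A_2(X)=(A_1\cap A_2)(X)$ for all overrings $A_1,A_2$ of $D$;
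\item[(iv)] every intersection of Nagata rings of overrings of $D$ is locally Nagata.
\end{enumerate}
\end{thee}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $\varphi\in\bigcap A(X)$. By Lemma \ref{lm:2} (2), $\varphi=u/h$ with $u\in K[X]$ and $h\in D[X]$ primitive. For each $A\in\calF$ we have $u\in A(X)\cap K[X]=A[X]$. Hence $u\in(\bigcap A)[X]$, and $\varphi\in(\bigcap A)(X)$. The other inclusion is clear.

Condition (ii) clearly implies (iii) and (iv). It remains to show that both of these fail when (i) fails.

In that case there are $\n\in\Max(\overline D)$ and $0\neq x\in K$ such that neither $x$ nor $x^{-1}$ lies in $A:=\overline D_\n$. By \cite[Theorem 67]{Ka}, $x$ is not a root of a primitive polynomial over the integrally closed local domain $A$. So $X-x$ is not $A$--admissible. By Lemma \ref{lm:2} (3), there is a valuation overring $V$ dominating $A$ in which $x$ is a unit whose residue $t$ is transcendental over $k:=\kappa(A)$. Since $A$ is not a field, $V\ne K$. Let $\pi$ be the residue map of $V$.

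Set $A_1:=\pi^{-1}(k[t])$ and $A_2:=\pi^{-1}(k[t^{-1}])$, so that $A_1\cap A_2=\pi^{-1}(k)$. The element
$$\frac1{X-x}=\frac{x^{-1}}{x^{-1}X-1}$$
lies in $A_1(X)\cap A_2(X)$. It does not lie in $(A_1\cap A_2)(X)$, because its residue $1/(X-t)$ is not in $k(X)$. So (iii) fails.

Finally, a nonconstant element of $k(X)(t^n)$ has degree at least $n$ as a rational function of $t$. Hence $\bigcap_{n\ge1}k(t^n)(X)=k(X)$. By Lemma \ref{lm:bad}, applied to the fields $k(t^n)$, condition (iv) fails.
\end{proof}

In particular, if $\overline D$ is a Pr\"ufer domain, then $D(X)$ is the only Kronecker function ring of $D$ in the sense of \cite{GL}. No restriction on the number of maximal ideals or on the residue fields is needed.

\end{document}
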